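\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\Wo{W^{1,p}_0(\Omega)}
\def\ul{\underline}
\def\ol{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nowhere bounded local minimizers of reaction equations
involving the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radially decreasing $W^{1,p}$ local minimizers for the equation
$-\Delta_pu=f(u)$ are bounded when $n<p+4p/(p-1)$, whatever the
nonlinearity. We prove that, without symmetry, the critical dimension
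is $n=p$, the same as for arbitrary $W^{1,p}$ functions. For every
$1<p\le n$ and every smooth bounded domain of $\R^n$, we construct a
smooth positive nonlinearity, increasing up to a constant factor, and
a local minimizer of finite energy which is unbounded in every ball.
When $n>p$, it minimizes the energy under all perturbations bounded
by one.

These solutions are semi-stable, but in no ball are they limits of
regular semi-stable solutions with nonnegative nonlinearities. Hence
the known a priori estimates, which are independent of $f$, do not
extend to energy solutions.
\end{abstract}

\section{Introduction}\label{section1}

This paper deals with the regularity of local minimizers and
semi-stable solutions of
\begin{equation}\label{problem}
-\Delta_pu:=-\textrm{div}(|\nabla u|^{p-2}\nabla u)=f(u)
\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
where $p>1$, $\Om\subset\R^n$ is a smooth bounded domain, and
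$f\in C^1(\R)$. Cabr\'e, Capella, and Sanch\'on \cite{CCS}, extending
\cite{CC}, proved that every radially decreasing semi-stable
$W^{1,p}$ solution in a ball is bounded if
\begin{equation}\label{raddim}
n<p+\frac{4p}{p-1}.
\end{equation}
Their theorem needs no structural assumption on the nonlinearity, and
the solution is not supposed to be regular beforehand. They left open
whether it holds without symmetry. We show that it does not, for any
$p>1$, in any dimension where boundedness is not already given by the
Sobolev embedding. The failure occurs even among local minimizers.

An \emph{energy solution} of \eqref{problem} is a function $u\in\Wo$
with $f(u)\in L^1(\Om)$ which satisfies the equation in the sense of
distributions. We write $F(t)=\int_0^tf$ and
$$
E(u):=\frac1p\int_\Om|\nabla u|^p\,dx-\int_\Om F(u)\,dx .
$$
The second variation of $E$ at $u$ is
\begin{equation}\label{secvar}
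Q(\xi):=\int_\Om\Big\{|\nabla u|^{p-2}\Big(|\nabla\xi|^2+(p-2)
\Big[\frac{\nabla u}{|\nabla u|}\cdot\nabla\xi\Big]^2\Big)
-f'(u)\xi^2\Big\}dx .
\end{equation}
Let $\mathcal T_u$ be the set of $\xi\in\Wo\cap L^\infty(\Om)$ with
$\int_\Om|\nabla u|^{p-2}|\nabla\xi|^2dx<\infty$. This condition is
automatic for $p\ge2$. For $p<2$ it includes the requirement that
$\nabla\xi=0$ a.e.\ on $\{\nabla u=0\}$.

In \cite{CCS} the perturbations vanish near the singular point. For a
general solution, the corresponding requirement is that they vanish
where $u$ is large.

\begin{definition}\label{def}
Let $u\ge0$ be an energy solution with $F(u)\in L^1(\Om)$. It is a
\emph{local minimizer} if for every $M>0$ there is $\ve_M>0$ such that
$E(u)\le E(u+\xi)$ for all $\xi\in\Wo$ with $|\xi|\le\ve_M$ and
$\xi=0$ a.e.\ on $\{u>M\}$. It is \emph{semi-stable} if $Q(\xi)\ge0$
for every $\xi\in\mathcal T_u$ which vanishes a.e.\ on $\{u>M\}$ for
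some $M$.
\end{definition}

The following is our main result. Part (c) says that, when $n>p$, no
restriction on the support of the perturbations is needed.

\begin{theorem}\label{thm1}
Let $1<p\le n$ and let $\Om\subset\R^n$ be a smooth bounded domain.
There exist a function $f\in C^\infty(\R)$ with
\begin{equation}\label{fprop}
f\ge1,\qquad f(s)\le C_{n,p}f(t)\ \text{ for all }s\le t,\qquad
\lim_{t\to+\infty}\frac{f(t)}{t^{p-1}}=+\infty,
\end{equation}
and an energy solution $u\ge0$ of \eqref{problem} with
$F(u)\in L^1(\Om)$, such that:

{\rm (a)} For every ball $B\subset\Om$ we have $u\notin L^\infty(B)$,
and $|\nabla u|\notin L^q(B)$ for all $q>p$.

{\rm (b)} $u$ is a local minimizer, and it is semi-stable.

{\rm (c)} If $n>p$, then
$$
E(u)\le E(u+\xi)\quad\text{for every }\xi\in\Wo\text{ with }
\|\xi\|_{L^\infty(\Om)}\le1 .
$$
Moreover, $f'(u)\in L^1(\Om)$ and $Q(\xi)\ge0$ for every
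$\xi\in\mathcal T_u$.
\end{theorem}

The range $n\ge p$ is optimal, since $\Wo\subset L^\infty(\Om)$ for
$n<p$. It includes the Laplacian in the plane. For $n=p$ we do not
claim that $f'(u)$ is integrable.

The theorem should be compared with the nonradial theory developed
after \cite{CCS}. For $p=2$, Cabr\'e, Figalli, Ros-Oton, and Serra
\cite{CFRS} obtained an interior H\"older estimate for classical
semi-stable solutions when $n\le9$ and $f\ge0$. Huang, Zhou, and Zou
\cite{HZZ} have removed the sign condition. Cabr\'e, Miraglio, and
Sanch\'on \cite{CMS} proved the H\"older estimate for $f\ge0$ in the
range \eqref{raddim} if $p\ge2$, and for $n<5p$ if $1<p<2$. They also
showed that, in every dimension,
\begin{equation}\label{cms}
\|\nabla u\|_{L^{q_*}(B_{1/2})}\le C_{n,p}\|u\|_{L^1(B_1)}
\quad\text{for some }q_*=q_*(n,p)>p,
\end{equation}
whenever $f\ge0$ is $C^1$ and $u$ is a semi-stable solution in $B_1$
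which is \emph{regular}, meaning that $f(u)$ is bounded
\cite[Theorem 1.1]{CMS}.

All these are a priori estimates. To apply them to an energy solution
one approximates it by regular semi-stable solutions. This is done for
$p=2$ and convex $f$ in \cite{Dup,CFRS,HZZ}; see also the discussion
of the approximation question in \cite{C19} and the survey \cite{C26}.
Since the estimates do not use convexity, one might expect it to be
needed only for technical reasons. Theorem~\ref{thm1} shows that it
cannot simply be dropped.

\begin{corollary}\label{cor}
Let $u$ be as in Theorem~{\rm\ref{thm1}} and let $B\subset\Om$ be a
ball. Then $u$ is not the limit in $L^1(B)$ of regular semi-stable
solutions of equations $-\Delta_pw_j=g_j(w_j)$ in $B$, with
$g_j\in C^1(\R)$ nonnegative.
\end{corollary}

We now describe the proof. We start from an equation with an extra
source, $-\Delta_pu=f(u)+h(x)$, and remove $h$ in infinitely many
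steps. At each step, $h$ is concentrated on many tiny balls, so that
the solution develops narrow spikes. They reach values not attained
before, where we are free to define $f$. We give $f$ a thin bump
there, which creates a layer of Bernoulli type, as in \cite{BCN},
around the top of each spike. This layer produces almost all the flux
of the spike. By itself it is unstable under dilations. The key point
(Lemma~\ref{cell}) is that it can be held in place by a source which
carries only a small fraction of the flux. That source becomes part of
the next $h$. Thus each generation of spikes is stabilized by the
following one.

We cannot superpose solutions when $p\ne2$, and we want minimality
rather than only a sign for $Q$. For these reasons we never linearize.
We iterate instead on ordered pairs of sub and supersolutions, which
remain so when the argument of $f$ is shifted.

The size of the balls is the critical one in the homogenization theory
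of Cioranescu and Murat \cite{CM}. Removing an error through
perturbations at finer and finer scales is the scheme of convex
integration. Everywhere irregular solutions of elliptic \emph{systems}
were constructed by Rivi\`ere \cite{Ri} and by M\"uller and
\v{S}ver\'ak \cite{MS}. Kristensen and Taheri \cite{KT} showed that,
for systems, such solutions can be weak local minimizers.

\begin{remark}
Our nonlinearity is comparable to a nondecreasing function, by
\eqref{fprop}, but it is not monotone, and the proof uses this. We
obtain nothing on increasing nonlinearities or on extremal solutions.
In particular, we do not decide the question, raised in \cite{CMS}, of
whether extremal solutions are bounded in the whole range
\eqref{raddim} when $1<p<2$.
\end{remark}

Section~\ref{section2} studies the effect of concentrating a source on
small balls. The radial barriers are built in Section~\ref{section3}
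and the iteration is carried out in Section~\ref{section4}.
Theorem~\ref{thm1} and Corollary~\ref{cor} are proved in
Section~\ref{section5}.

\section{Sources concentrated on small balls}\label{section2}

From now on $1<p\le n$, and
$$
p'=\frac p{p-1},\qquad \nu=\frac{n-p}{p-1}\ge0 .
$$
Differential inequalities are understood in the weak sense. We use
freely the comparison principle and the continuity of solutions with
bounded right-hand side. We also use that, for $z\in L^\infty$, the
maximum of two subsolutions of $-\Delta_pw=z$ is a subsolution, and
the minimum of two supersolutions is a supersolution. Three further
known results are needed.

\smallskip
(KM) \cite[Theorem 1.6]{KM}. If $w\ge0$ is $p$-superharmonic in
$B_{3r}(y)$ and $\mu=-\Delta_pw$, then
$$
C^{-1}\mathbf W^\mu(y,r)\le w(y)\le C\inf_{B_r(y)}w
+C\,\mathbf W^\mu(y,2r),
$$
where $C=C(n,p)$ and
$\mathbf W^\mu(y,r)=\int_0^r\big(t^{p-n}\mu(B_t(y))\big)^{1/(p-1)}dt/t$.

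(BM) \cite[Theorem 2.1]{BM}. If $w_j\rightharpoonup w$ in
$W^{1,p}(\Om)$ and $\Delta_pw_j$ is bounded in $L^1(\Om)$, then
$\nabla w_j\to\nabla w$ in $L^q(\Om)$ for all $q<p$.

(DH) \cite{DH}. Let $\psi$ be continuous and $z\in L^\infty(\Om)$. Let
$\ul u\le\ol u$ in $W^{1,p}(\Om)\cap L^\infty(\Om)$ be a sub and a
supersolution of $-\Delta_pw=\psi(w)+z$, with $\ul u\le0\le\ol u$ on
$\partial\Om$. Then there is a solution $w\in\Wo$ with
$\ul u\le w\le\ol u$.
\smallskip

Let $h\in L^\infty(\Om)$ be nonnegative, not identically zero, and
compactly supported in $\Om$. For small $\ell>0$ put
$m=\|h\|_{L^\infty}\ell^n$. Divide $\R^n$ into half-open cubes of side
$\lfloor\ell^{-1/2}\rfloor\ell$. In each cube $P$, select
$\lfloor m^{-1}\int_Ph\rfloor$ points of $\ell\mathbb Z^n\cap P$; there
are enough of them by the choice of $m$. The set $X$ of selected
points lies within distance $o(1)$ of the support of $h$, and
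\begin{equation}\label{points}
m\,\#X\le\|h\|_{L^1},\qquad
m\sum_{x\in X}\delta_x\rightharpoonup h\quad\text{as }\ell\to0 .
\end{equation}
Define
$$
\tau=m^{\frac1{p-1}},\qquad
\Gamma(r)=\tau\int_r^\ell s^{-\nu-1}ds .
$$
Then $r^{n-1}|\Gamma'|^{p-1}=m$, so $\Gamma(|x|)$ is $p$-harmonic for
$x\neq0$. Note that $\tau\ell^{-\nu}=O(\ell^{p'})$. Hence, if $t>0$ is
fixed and $r=r(\ell)$ is defined by $\Gamma(r)=t$, then as $\ell\to0$
\begin{equation}\label{gamma}
\frac r\ell\to0,\qquad \tau r^{-\nu}\to\nu t,\qquad
\Gamma(cr)\to c^{-\nu}t\ \text{ locally uniformly in }c>0 .
\end{equation}
This holds both for $\nu>0$ and for $\nu=0$.

\begin{lemma}\label{split}
There is $C_0=C_0(n,p)\ge1$ with the following property. Fix $h$ as
above, $0\le z\in L^\infty(\Om)$, and numbers $\eta,\kappa>0$. Define
$\rho$ by $\Gamma(\rho)=\eta$, and let $v,v_\ell\in\Wo$ solve
$$
-\Delta_pv=z+\kappa^{p-1}h,\qquad
-\Delta_pv_\ell=z+\kappa^{p-1}m\sum_{x\in X}
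\frac{\chi_{B_\rho(x)}}{|B_\rho|}=:\mu_\ell .
$$
Put $\omega=\min\{\eta,\Gamma(\dist(\cdot,X))^+\}$. Then, uniformly as
$\ell\to0$,
\begin{align}
-o(1)\le v_\ell-v&\le C_0\kappa\,\omega+o(1)&&\text{in }\Om,
\label{split1}\\
v_\ell-v&\ge \kappa\eta/C_0-o(1)&&\text{in }\ol B_\rho(x),\ x\in X.
\label{split2}
\end{align}
\end{lemma}

\begin{proof}
Here $C$ depends only on $n$ and $p$, while $C'$ may depend on all the
fixed data, but not on $\ell$.

We first estimate the potential of $\mu_\ell$. Let $d=\dist(y,X)$. For
$t\ge\ell/4$ we have $\mu_\ell(B_t(y))\le C't^n$. For $t<\ell/4$, the
ball $B_t(y)$ meets at most one $B_\rho(x)$, and none if $t\le d-\rho$.
Thus
$$
\mathbf W^{\mu_\ell}(y,r)\le C'r^{p'}+C\kappa\tau\int_0^\ell
\chi_{\{t>d-\rho\}}\min\{1,t/\rho\}^{\frac n{p-1}}\,t^{-\nu-1}dt .
$$
If $d\le2\rho$, the last term is at most
$C\kappa(\tau\rho^{-\nu}+\eta)\le C\kappa\,\omega(y)$, by
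\eqref{gamma}. If $d>2\rho$, it is at most
$C\kappa\Gamma(d/2)^+\le C\kappa(\Gamma(d)^++\tau\ell^{-\nu})$.
Therefore
\begin{equation}\label{wolff}
\mathbf W^{\mu_\ell}(y,r)\le C'r^{p'}+C\kappa\,\omega(y)+o(1).
\end{equation}

Take an open set $\Om''\Subset\Om$ containing the support of $h$. For
small $\ell$, the functions $v$ and $v_\ell$ solve the same equation
outside $\Om''$. By comparison,
\begin{equation}\label{outer}
\sup_{\Om\setminus\Om''}|v_\ell-v|\le\sup_{\partial\Om''}|v_\ell-v| .
\end{equation}
Testing the equation with $\min\{v_\ell,t\}$ gives
$|\{v_\ell>t\}|\le C't^{1-p}$. So the infimum of $v_\ell$ on balls of
a fixed radius stays bounded. By (KM), \eqref{wolff}, and
\eqref{outer}, we get $0\le v_\ell\le C'$ in $\Om$. It follows that
$v_\ell$ is bounded in $\Wo$. By (BM) and \eqref{points}, every weak
limit solves the equation of $v$. Hence $v_\ell\to v$ in $L^1(\Om)$.
Also $\omega\to0$ in $L^1(\Om)$. Indeed, $\omega\le\eta$, and for each
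$c>0$ it tends to zero uniformly outside the set
$\{\dist(\cdot,X)<c\ell\}$, whose measure is at most $C'c^n$.

Now fix a small $r_0>0$ and a large integer $N$. Given
$x\in\ol{\Om''}$, let $i(r)=\inf_{B_r(x)}v_\ell$. This function is
monotone with values in $[0,C']$. Hence $i(r)-i(7r)\le C'/N$ for some
$r\in\{7^{-1}r_0,\dots,7^{-N}r_0\}$. For $y\in B_r(x)$, apply (KM) to
$v_\ell-i(7r)$ in $B_{6r}(y)$. Since $B_r(x)\subset B_{2r}(y)$, we
obtain
\begin{equation}\label{pigeon}
0\le v_\ell(y)-i(7r)\le C'(N^{-1}+r_0^{p'})+C\kappa\,\omega(y)+o(1).
\end{equation}
We average over $B_r(x)$ and use $r\ge7^{-N}r_0$ to find, uniformly in
$x$,
$$
|v(x)-i(7r)|\le C'(N^{-1}+r_0^{p'})
+\operatorname*{osc}_{B_{r_0}(x)}v+o(1).
$$
Combine this with \eqref{pigeon} at $y=x$. Letting $\ell\to0$, and then
$N\to\infty$ and $r_0\to0$, gives \eqref{split1} in $\ol{\Om''}$. It
extends to $\Om$ by \eqref{outer}, because $\omega=0$ on
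$\partial\Om''$ for small $\ell$.

Finally, let $y\in\ol B_\rho(x)$ with $x\in X$. By the lower bound in
(KM),
$$
v_\ell(y)-\inf_{B_{3\ell}(y)}v_\ell\ge C^{-1}\mathbf W^{\mu_\ell}(y,\ell)
\ge C^{-1}\kappa\,\Gamma(2\rho).
$$
This, \eqref{gamma}, and the lower bound in \eqref{split1} give
\eqref{split2}.
\end{proof}

\section{Radial barriers}\label{section3}

For small $\ve>0$, put
$$
\lambda=\frac1{p'\ve^2},\qquad \gamma=\frac{\ve^{p-1}}{6\lambda},\qquad
\alpha=1+\ve,\qquad \beta=1+\frac\ve4 .
$$
Choose $\phi\in C^\infty(\R)$, nondecreasing in $(-\infty,0]$ and
nonincreasing in $[0,\infty)$, with
$$
\phi=0\text{ in }(-\infty,-2\ve^4],\quad
\phi=1\text{ in }[-\ve^4,\ve^2+\ve^4],\quad
\phi=\gamma\text{ in }[\ve^2+2\ve^4,\infty).
$$
For $0<s\le\ve^4$, let $\phi_s^-(t)$ and $\phi_s^+(t)$ be the minimum
and the maximum of $\phi$ in $[t-s,t+s]$.

The next lemma gives a subsolution which needs a source $H$ of mass
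$O(\ve)$, and a supersolution above it which tolerates the source $KH$.
Here $K$ can be any fixed constant. The reason is that the source
helps the subsolution at order $\ve$, while its effect on the
supersolution is of order $(K\ve)^{p'}$. The factor $K$ will absorb
the constant $C_0$ of Lemma~\ref{split}.

\begin{lemma}\label{cell}
Let $K\ge1$ and let $\ve$ be small, depending on $n$, $p$, and $K$.
Assume
\begin{equation}\label{ab}
\tfrac12\le a\le2,\qquad 1+\tfrac\ve3\le b/a\le1+\ve,
\end{equation}
and let $0<\zeta\le\lambda\gamma$. There are radial, nonincreasing,
locally Lipschitz functions $\ul W,\ol W$ in $\R^n$, and a bounded
function $H\ge0$ supported in $\ol B_a$, such that
$\|H\|_{L^1}\le C_{n,p}\,\ve$ and, for all $0<s\le\ve^4$,
\begin{equation}\label{cellineq}
-\Delta_p\ul W\le\lambda\phi_s^-(\ul W)+H,\qquad
-\Delta_p\ol W\ge\lambda\phi_s^+(\ol W)+KH+\zeta\qquad\text{in }\R^n .
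\end{equation}
In addition, $-4\ve\le\ul W\le\ol W\le8\ve$ in $\ol B_b$, we have
$\ol W<-4\ve^4$ outside $B_6$, and
\begin{align}
\ul W(a)&=0,& r^{n-1}|\ul W'|^{p-1}&=\alpha^{p-1}a^{n-1}
&&\text{for }r\ge a,\label{tail1}\\
\ol W(b)&=-3\ve^4,& r^{n-1}|\ol W'|^{p-1}&=\beta^{p-1}b^{n-1}
+\tfrac\zeta n(r^n-b^n)&&\text{for }r\ge b.\label{tail2}
\end{align}
\end{lemma}

\begin{proof}
If $W$ is radial and nonincreasing and $G=|W'|^{p-1}$, then
$$
-\Delta_pW=G'+\frac{n-1}rG .
$$
In both cases below $G$ is Lipschitz on bounded intervals of
$[0,\infty)$, so this formula holds weakly in $\R^n$.

Let $d=p'\ve^2/\alpha$. Define $\ul W$ by \eqref{tail1} and by
$|\ul W'|^{p-1}=\alpha^{p-1}(r-a+d)^+/d$ for $r\le a$. Then
$0\le\ul W\le\alpha d/p'=\ve^2$ in $B_a$, so $\phi_s^-(\ul W)=1$ there.
The function $\ul W$ is $p$-harmonic outside the shell $\{a-d<r<a\}$.
In the shell,
$$
-\Delta_p\ul W\le\lambda\alpha^p+\frac{(n-1)\alpha^{p-1}}{a-d}
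\le\lambda+2p\ve\lambda ,
$$
since $\ve\lambda\to\infty$ as $\ve\to0$. So the first inequality in
\eqref{cellineq} holds with $H=2p\ve\lambda\,\chi_{\{a-d<r<a\}}$. We
have $\int_0^\infty H\,dr\le2p\ve$, which gives the bound for
$\|H\|_{L^1}$.

Next, set
$$
G_0=\ve^{p-1}+K\int_0^\infty H\,dr,\qquad
e=\frac{\beta^{p-1}-G_0}\lambda .
$$
Then $G_0^{p'}\le C_p(\ve^p+(K\ve)^{p'})=o(\ve)$ and $0<e\le C_p\ve^2$.
In particular $b-e\ge a(1+\ve/4)$. Define $\ol W$ by \eqref{tail2} and
by
$$
|\ol W'(r)|^{p-1}=\ve^{p-1}+\int_0^r\big(KH+\lambda\chi_{(b-e,b)}\big)
\qquad\text{for }r\le b .
$$
The two formulas agree at $r=b$. Since $n\ge2$ and $b\le3$,
\begin{equation}\label{inner}
-\Delta_p\ol W\ge KH+\lambda\chi_{\{b-e<r<b\}}+2\lambda\gamma
\quad\text{in }B_b,
\end{equation}
while $-\Delta_p\ol W=\zeta$ outside $B_b$. Moreover,
$$
\ol W(b-e)-\ol W(b)=\frac{\beta^p-G_0^{p'}}{p'\lambda}
=\ve^2\Big(1+\frac{p\ve}4+o(\ve)\Big)\ge\ve^2+6\ve^4 .
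$$
Hence $\ol W\ge\ve^2+3\ve^4$ and $\phi_s^+(\ol W)=\gamma$ in $B_{b-e}$.
Outside $B_b$ we have $\phi_s^+(\ol W)=0$, and in between
$\phi_s^+\le1$. With \eqref{inner}, this proves the second inequality
in \eqref{cellineq}.

In $B_{b-e}$ we have $\ul W\le\ve^2\le\ol W$. For $b-e\le r\le b$ we
have $\ul W\le\ul W(a+a\ve/4)\le-c_{n,p}\,\ve\le-3\ve^4\le\ol W$.
Furthermore,
$$
\ul W(b)\ge-\alpha(b-a)\ge-4\ve,\qquad
\ol W(0)\le\ve a+\beta(b-a+d)\le8\ve .
$$
Finally, \eqref{tail2} gives $\ol W(6)\le\ol W(2b)\le-c_{n,p}<-4\ve^4$.
\end{proof}

\section{The iteration}\label{section4}

The nonlinearity will be
\begin{equation}\label{deff}
f(t)=1+\sum_{j\ge1}\Lambda_j\,\phi\Big(\frac{t-T_j}{\theta_j}\Big),
\qquad T_j=L^jT_0,
\end{equation}
with positive numbers $\Lambda_j$ and $\theta_j$ chosen inductively.
At step $k$ we work with
$$
f_k^\pm(t)=1+\sum_{j=1}^k\Lambda_j\,
\phi^\pm_{s_k}\Big(\frac{t-T_j}{\theta_j}\Big),\qquad
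s_k=\frac{\ve^4}2(1+2^{-k}).
$$
We also put $\delta_k=2^{-k-1}\ve^4\min\{1,\theta_1,\dots,\theta_{k-1}\}$.
Thus $\delta_k\le(s_{k-1}-s_k)\theta_j$ for $j<k$.

\begin{proposition}\label{iter}
There are constants $K,C_1\ge1$, $L=16C_1$, and $\ve>0$, depending only
on $n$ and $p$, with $8(\nu+1)\ve^4\le1$, such that the following holds
for every sufficiently large $T_0\ge1$. There exist positive numbers
$\Lambda_k,\theta_k,\sigma_k$, finite sets $X_k\subset\Om$, and open
sets $Z_k\subset\Om$ $(k\ge1)$, and functions $h_k\in L^\infty(\Om)$
and $v_k,V_k\in\Wo$ $(k\ge0)$, such that:

{\rm (i)} $-\Delta_pv_k=f_k^-(v_k)+h_k$ and
$-\Delta_pV_k=f_k^+(V_k)+Kh_k$ in $\Om$.

{\rm (ii)} $0\le v_k\le V_k\le2T_k$, $\ V_k-v_k\le C_1\ve T_k$,
$\ h_k\ge\ve^k$, and $\|h_k\|_{L^1}\le(2L)^{-k}|\Om|$.

\noindent Moreover, for $k\ge1$:

{\rm (iii)} $v_k\ge v_{k-1}-\delta_k$ in $\Om$, and
$V_k\le V_{k-1}+\delta_k$ in $\Om\setminus Z_k$.

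{\rm (iv)} The balls $B_{12\sigma_k}(x)$, $x\in X_k$, are disjoint and
lie in $\Om$, and $v_k\ge T_k$ in each $B_{\sigma_k/2}(x)$. Outside
$Y_k:=\bigcup_{x\in X_k}B_{6\sigma_k}(x)$ we have
$V_k<T_k-4\ve^4\theta_k$. Also,
$\Lambda_k|Y_k|\le C_{n,p}\|h_{k-1}\|_{L^1}$.

{\rm (v)} $\nu T_k/2\le\theta_k\le(\nu+1)T_k$,
$\ \gamma\Lambda_k\ge T_{k+1}^p$, $\ \sigma_k\le1/k$, and
$$
T_k\Big(1+\sum_{j<k}\Lambda_j\Big)|Z_k|\le2^{-k},\qquad
|Z_k|\le2^{-k}|B_{\sigma_j}|\quad\text{for }1\le j<k .
$$

{\rm (vi)} Every ball of radius $1/k$ contained in
$\{x\in\Om:\dist(x,\partial\Om)>1/k\}$ meets $X_k$. If $n>p$, it
contains at least $k\,\sigma_k^{\,p-n+1/k}$ points of $X_k$.
\end{proposition}

\begin{proof}
With $C_0$ from Lemma~\ref{split}, set
$$
D=3^{\nu+2}(C_0+2),\quad S=3^{\nu+2}D,\quad
K=\big(C_0(S+2)\big)^{p-1},\quad J=4C_0^2(S+2).
$$
The constant $C_1$ is fixed in Step 4, independently of $\ve$. After
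that, $\ve$ is taken small in terms of $n$ and $p$.

For $k=0$ take $h_0=1$. Since $f_0^\pm=1$, (i) determines $v_0$ and
$V_0$, and (ii) holds if $T_0$ is large. Let $k\ge1$ and assume that the
previous steps have been done. Write $v=v_{k-1}$, $V=V_{k-1}$, and
$T=T_k$. By (ii),
\begin{equation}\label{prev}
0\le v\le V\le T/8,\qquad V-v\le\ve T/16 .
\end{equation}

\smallskip
\emph{Step 1. Concentrating the source.}
Choose an open set $\Om'\Subset\Om$ which contains
$\{\dist(\cdot,\partial\Om)>1/k\}$ and satisfies
$\int_{\Om\setminus\Om'}h_{k-1}\le\ve\|h_{k-1}\|_{L^1}$. Split
$$
h_{k-1}=h+h',\qquad h=(1-\ve)h_{k-1}\chi_{\Om'} .
$$
Let $m$, $\tau$, $X$, and $\Gamma$ be associated with $h$ and $\ell$ as
in Section~\ref{section2}. From now on $o(1)$ refers to $\ell\to0$ and
is uniform over $X$. All assertions are meant for small $\ell$.

Put $\eta=\delta_k/(S+J)$, and define $\sigma,\rho,R,\theta$ by
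$$
\Gamma(\sigma)=T/D,\qquad \Gamma(\rho)=\eta,\qquad \Gamma(R)=\eta/J,
\qquad \theta=D\tau\sigma^{-\nu}.
$$
By \eqref{gamma} and $\eta\le\ve^4$, we have $6\sigma<\rho<R=o(\ell)$
and $\theta\to\nu T$. Also,
\begin{equation}\label{scale}
\theta^{p-1}\sigma^{n-p}=D^{p-1}m,\qquad\text{and hence}\qquad
\theta^{p-1}\sigma^{-p}\to\infty .
\end{equation}
We take
$$
X_k=X,\quad \sigma_k=\sigma,\quad \theta_k=\theta,\quad
\Lambda_k=\lambda\theta^{p-1}\sigma^{-p},\quad
Z_k=\bigcup_{x\in X}B_\rho(x).
$$

Apply Lemma~\ref{split} to $v$, with $z=f_{k-1}^-(v)+h'$ and
$\kappa=1$. Apply it also to $V$, with $z=f_{k-1}^+(V)+Kh'$ and
$\kappa=C_0(S+2)$. Call the resulting functions $v_\ell$ and $V_\ell$,
and let $\tilde v=v_\ell-S\eta$ and $\tilde V=V_\ell+S\eta$. Up to
errors $o(1)$,
\begin{equation}\label{outerb}
\begin{gathered}
0\le\tilde v-v+S\eta\le C_0\,\omega,\qquad
0\le\tilde V-V-S\eta\le J\omega/4\qquad\text{in }\Om,\\
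\tilde V-V-S\eta\ge(S+2)\eta\qquad\text{in }\ol Z_k .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. The spikes.}
For each $x\in X$, define $a$ and $b$ by
$$
T(1-\alpha a)=v(x)-(S+1)\eta,\qquad
T(1-3\nu\ve^4-\beta b)=V(x)+(S+1)\eta .
$$
By \eqref{prev} and $(S+1)\eta\le\ve^4$, we have
$|1-\alpha a|\le1/4$ and $0\le\alpha a-\beta b\le\ve/8$. Since
$\alpha/\beta=1+3\ve/4+O(\ve^2)$, this gives \eqref{ab}. Let
$$
\Lambda_*=1+\sum_{j<k}\Lambda_j+K\|h_{k-1}\|_{L^\infty},\qquad
\zeta=\Lambda_*\theta^{1-p}\sigma^p .
$$
Then $\zeta\le\lambda\gamma$ by \eqref{scale}. With the functions of
Lemma~\ref{cell} and $r=|\cdot-x|$, put
$$
\ul w=T+\theta\,\ul W(r/\sigma),\qquad
\ol w=T+\theta\,\ol W(r/\sigma),\qquad
H_x=\theta^{p-1}\sigma^{-p}H(r/\sigma).
$$
Define $h_k=h'+\sum_{x\in X}H_x$. By \eqref{cellineq} and the choice of
$\Lambda_*$, in $B_R(x)$ we have
\begin{equation}\label{spike}
-\Delta_p\ul w\le f_k^-(\ul w)+h_k,\qquad
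-\Delta_p\ol w\ge f_k^+(\ol w)+Kh_k,\qquad
-\Delta_p\ol w\ge\Lambda_* .
\end{equation}

The numbers $D_-=\alpha a^{\nu+1}D$ and $D_+=\beta b^{\nu+1}D$ lie in
$[C_0+2,S]$. By \eqref{tail1}, \eqref{tail2}, \eqref{scale}, and
$R^n=o(m)$, we have $\ul w'=D_-\Gamma'$ for $r\ge a\sigma$, and
$\ol w'=(1+o(1))D_+\Gamma'$ for $b\sigma\le r\le R$. Moreover,
$D_-\Gamma(a\sigma)=\alpha aT+o(1)$ and
$D_+\Gamma(b\sigma)=\beta bT+o(1)$, by \eqref{gamma}. Hence, for
$b\sigma\le r\le R$,
\begin{equation}\label{tails}
\begin{aligned}
\ul w&=v(x)-(S+1)\eta+D_-\Gamma(r)+o(1),\\
\ol w&=V(x)+(S+1)\eta+D_+\Gamma(r)+o(1).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3. Gluing.}
The oscillations of $v$ and $V$ in $B_R(x)$ are $o(1)$. We have
$\omega=\Gamma=\eta$ on $\partial B_\rho(x)$, and
$\omega=\Gamma=\eta/J$ on $\partial B_R(x)$. Comparing \eqref{outerb}
with \eqref{tails}, and using $S\le J/4$, we find
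$$
\ul w>\tilde v,\quad \ol w<\tilde V\quad\text{on }\partial B_\rho(x),
\qquad\quad
\ul w<\tilde v,\quad \ol w>\tilde V\quad\text{on }\partial B_R(x).
$$
Therefore the functions
$$
(\ul u,\ol u)=\begin{cases}
(\ul w,\ol w)&\text{in each }B_\rho(x),\\
(\max\{\ul w,\tilde v\},\min\{\ol w,\tilde V\})
&\text{in each }B_R(x)\setminus B_\rho(x),\\
(\tilde v,\tilde V)&\text{elsewhere}
\end{cases}
$$
are continuous and belong to $W^{1,p}(\Om)\cap L^\infty(\Om)$. They
equal $(\ul w,\ol w)$ near $\partial B_\rho(x)$ and
$(\tilde v,\tilde V)$ near $\partial B_R(x)$. Again by \eqref{outerb}
and \eqref{tails},
\begin{equation}\label{close}
v-\delta_k\le\ul u\le v\le V\le\ol u\le V+\delta_k
\qquad\text{in }\Om\setminus Z_k .
\end{equation}
The first of these inequalities also holds in $Z_k$, because $\ul w$ is
radially nonincreasing.

We claim that
\begin{equation}\label{barriers}
-\Delta_p\ul u\le f_k^-(\ul u)+h_k,\qquad
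-\Delta_p\ol u\ge f_k^+(\ol u)+Kh_k\qquad\text{in }\Om .
\end{equation}
Near $\ol Z_k$ this is \eqref{spike}. In $\Om\setminus\ol Z_k$ we have
$h_k=h'$. There, both $\tilde v$ and the $p$-harmonic function $\ul w$
are subsolutions for the right-hand side $f_{k-1}^-(v)+h'$. Both
$\tilde V$ and $\ol w$ are supersolutions for the right-hand side
$f_{k-1}^+(V)+Kh'\le\Lambda_*$. Hence so are $\ul u$ and $\ol u$,
respectively. By \eqref{close} and the choice of $\delta_k$,
$$
f_{k-1}^-(v)\le f_k^-(\ul u),\qquad f_{k-1}^+(V)\ge f_k^+(\ol u)
\qquad\text{in }\Om\setminus Z_k .
$$
For the second inequality we have used that the $k$-th term of
$f_k^+(\ol u)$ vanishes, since
$\ol u<T/2\le T-4\ve^4\theta$ there. This proves \eqref{barriers}.

\smallskip
\emph{Step 4. Ordering and conclusion.}
We have $\ul u\le\ol u$ outside $Z_k$ by \eqref{close}, and in
$\ol B_{b\sigma}(x)$ by Lemma~\ref{cell}. In the remaining annulus
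$\{b\sigma<r<\rho\}$ it follows by comparison, since $\ul w$ is
$p$-harmonic and $\ol w$ is $p$-superharmonic there.

Next we bound $\ol u-\ul u$. Outside $Z_k$ it is at most
$\ve T/16+2\delta_k$. In $B_{b\sigma}(x)$ it is at most
$12\ve\theta\le12(\nu+1)\ve T$. In the annulus we use \eqref{tails} and
\eqref{prev}, together with $D_+-D_-\le C_{n,p}\ve$ and
$0\le\Gamma\le C_{n,p}T$. In all cases $\ol u-\ul u\le C_{n,p}\ve T$,
and we let $C_1\ge1$ be this constant. There is no circularity, since
$C_1$ does not appear in \eqref{prev}. Also
$\ol u\le T+8\ve\theta\le2T$.

Since $f_k^-\le f_k^+$ and $K\ge1$, the function $\ol u$ is a
supersolution of both equations in (i). By (DH), the first equation has
a solution $v_k$ between $\ul u$ and $\ol u$. It is nonnegative, and it
is a subsolution of the second equation. So the second equation has a
solution $V_k$ between $v_k$ and $\ol u$. We have
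$h_k\ge h'\ge\ve h_{k-1}$. By Lemma~\ref{cell}, \eqref{scale}, and
\eqref{points},
$$
\|h_k\|_{L^1}\le2\ve\|h_{k-1}\|_{L^1}+C_{n,p}\,\ve D^{p-1}m\,\#X
\le\frac1{2L}\|h_{k-1}\|_{L^1}
$$
if $\ve$ is small. Likewise
$\Lambda_k|Y_k|=\lambda|B_6|D^{p-1}m\,\#X\le C_{n,p}\|h_{k-1}\|_{L^1}$.
The other assertions in (i)--(iv) follow from
$\ul u\le v_k\le V_k\le\ol u$, \eqref{close}, and Lemma~\ref{cell}.

Property (v) holds for small $\ell$, because $\theta\to\nu T$,
$\Lambda_k\to\infty$, $\sigma\to0$, and $|Z_k|=O((\rho/\ell)^n)\to0$.
Finally, $h\ge(1-\ve)\ve^{k-1}$ in $\Om'$. By the construction of $X$,
each ball in (vi) contains at least $c/m$ points of $X$, with $c>0$
independent of $\ell$. If $n>p$, then $m/\sigma^{n-p}$ has a finite
limit by \eqref{scale}. This gives (vi) for small $\ell$.
\end{proof}

\section{The limiting solution}\label{section5}

We fix the objects of Proposition~\ref{iter}. If $n>p$, we take $T_0$
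so large that $\ve^4\theta_k\ge2$ for all $k$, which is possible
by~(v). Constants may now depend on $\Om$ and $T_0$.

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
Define $f$ by \eqref{deff}. The $j$-th term vanishes for $t\le T_j/2$,
so the sum is locally finite and $f$ is smooth. We have
$\phi(s)\le\phi(t)/\gamma$ for $s\le t$. Also, by (v),
$f(t)\ge\gamma\Lambda_k\ge t^p$ in $[T_k,T_{k+1}]$. This gives
\eqref{fprop}.

\smallskip
\emph{Step 1. An integrable majorant.}
Let $U=\sup_kV_k$ and $Z^k=\bigcup_{j>k}Z_j$. For $k\ge1$ we have
$\sum_{j>k}\delta_j\le\ve^4\min\{1,\theta_k\}$. Hence (iii) gives, for
$j\ge k\ge1$,
\begin{equation}\label{persist}
v_j\ge v_k-\ve^4\theta_k\ \text{ in }\Om,\qquad
V_j\le V_k+\ve^4\min\{1,\theta_k\}\ \text{ in }\Om\setminus Z^k .
\end{equation}
By (ii), $U\le3T_k$ outside $Z^k$; this also holds for $k=0$. By (iv),
\begin{equation}\label{Ok}
O_k:=\{U>T_k-3\ve^4\theta_k\}\subset Y_k\cup Z^k .
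\end{equation}
Almost every point belongs to finitely many sets $Z_j$, by (v). If
$Z_j$ is the last of them, then $1+U\le4T_j$ at that point. Thus
$U\in L^1(\Om)$ and
$$
\int_{O_k}(1+U)\,dx\le4T_k|Y_k|+4\sum_{j>k}T_j|Z_j| .
$$
Put $\Phi=1+\sum_k\Lambda_k\chi_{O_k}$. By (ii) and (iv),
$T_k\Lambda_k|Y_k|\le C2^{-k}$. Together with (v), this yields
\begin{equation}\label{dom}
(1+U)\Phi\in L^1(\Om).
\end{equation}
From \eqref{deff} we see that $f(t)\le\Phi(x)$ whenever $t\le U(x)$.
If $n>p$, since $\ve^4\theta_k\ge2$, we also have
\begin{equation}\label{dom2}
f(t)+|f'(t)|\le C\,\Phi(x)\qquad\text{whenever }t\le U(x)+1 .
\end{equation}

\smallskip
\emph{Step 2. Minimizers of approximate energies.}
Let $u_k$ minimize
$$
E_k(w)=E(w)-\int_\Om h_kw\,dx\qquad\text{in }
\{w\in\Wo:\ v_k\le w\le V_k\}.
$$
For $M>0$, let $\ve_M$ be the minimum of $1$ and of the numbers
$\ve^4\theta_j/2$ with $T_j\le2M+4$. If $n>p$, then $\ve_M=1$, and in
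that case we also allow $M=\infty$. Since $s_k\ge\ve^4/2$,
\begin{equation}\label{envelope}
f_k^-(t)\le f(t')\le f_k^+(t)\quad\text{if }|t-t'|\le\ve_M
\text{ and }t,t'\le\min\{M+2,\,2T_k+1\}.
\end{equation}
Indeed, the terms with $j>k$ or $T_j>2M+4$ vanish in all three
expressions. We claim that
\begin{equation}\label{mink}
E_k(u_k)\le E_k(u_k+\xi)\quad\text{if }\xi\in\Wo,\ |\xi|\le\ve_M,\
\xi=0\text{ on }\{u_k>M+1\}.
\end{equation}

Let $w=u_k+\xi$ and $w_1=\min\{w,V_k\}$. On $\{w>V_k\}$, the interval
$[V_k,w]$ is contained in $[u_k,u_k+\xi]$. So \eqref{envelope} gives
$F(w)-F(V_k)\le f_k^+(V_k)(w-V_k)$ there. By the convexity of
$|\cdot|^p$ and the equation for $V_k$,
\begin{align*}
E_k(w)-E_k(w_1)&\ge\int_\Om\Big\{|\nabla V_k|^{p-2}\nabla V_k\cdot
\nabla(w-V_k)^+\\
&\qquad\quad-\big(f_k^+(V_k)+h_k\big)(w-V_k)^+\Big\}dx\ \ge0 .
\end{align*}
In the same way, the equation for $v_k$ and the first inequality in
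\eqref{envelope} give $E_k(w_1)\ge E_k(\max\{w_1,v_k\})$. The last
function lies between $v_k$ and $V_k$, so \eqref{mink} follows. Taking
$M=2T_k$, we deduce
\begin{equation}\label{eqk}
-\Delta_pu_k=f(u_k)+h_k\qquad\text{in }\Om .
\end{equation}

\smallskip
\emph{Step 3. Passing to the limit.}
We have $0\le u_k\le\min\{U,2T_k\}$ and $T_k\|h_k\|_{L^1}\to0$. Testing
\eqref{eqk} with $u_k$ and using \eqref{dom}, we see that $u_k$ is
bounded in $\Wo$. Along a subsequence, $u_k\to u$ weakly in $\Wo$ and
almost everywhere, with $0\le u\le U$. By \eqref{dom}, the functions
$f(u_k)$ and $u_kf(u_k)$ converge in $L^1(\Om)$ to $f(u)$ and $uf(u)$,
and $F(u)\in L^1(\Om)$. Now test \eqref{eqk} with $u_k-\min\{u,t\}$ to
get
$$
\limsup_{k\to\infty}\int_\Om|\nabla u_k|^{p-2}\nabla u_k\cdot
\nabla(u_k-u)\,dx\le\int_\Om f(u)(u-t)^+dx+C\|\nabla(u-t)^+\|_{L^p}.
$$
The right-hand side tends to zero as $t\to\infty$. By convexity,
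$\limsup_k\|\nabla u_k\|_{L^p}\le\|\nabla u\|_{L^p}$, and hence
$u_k\to u$ strongly in $\Wo$. Thus $u$ is an energy solution of
\eqref{problem}.

Let $\xi\in\Wo$ satisfy $|\xi|\le\ve_M$ and vanish on $\{u>M\}$. Take a
smooth function $\psi:\R\to[0,1]$ equal to $1$ in $(-\infty,0]$ and to
$0$ in $[1,\infty)$. Put $\xi_k=\xi\,\psi(u_k-M)$, or $\xi_k=\xi$ if
$M=\infty$. Then $\xi_k$ is admissible in \eqref{mink}, and
$\xi_k\to\xi$ in $\Wo$ and almost everywhere. The differences
$F(u_k+\xi_k)-F(u_k)$ are uniformly bounded if $M<\infty$. If
$M=\infty$, they are dominated by $C\Phi$, by \eqref{dom2}. Passing to
the limit in \eqref{mink}, we obtain $E(u)\le E(u+\xi)$. This proves
the minimality assertions in (b) and (c).

\smallskip
\emph{Step 4. Semi-stability.}
Let $\xi\in\mathcal T_u$ vanish on $\{u>M\}$, with $M<\infty$. For
small $t$,
$$
t^{-2}\big\{E(u+t\xi)+E(u-t\xi)-2E(u)\big\}\ge0 .
$$
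For vectors $y$ and $y'$, the quantity $|y+y'|^p+|y-y'|^p-2|y|^p$ is at
most $C(|y|+|y'|)^{p-2}|y'|^2$ if $p\ge2$, and at most
$C|y|^{p-2}|y'|^2$ if $p<2$ and $y\ne0$. So dominated convergence gives
$Q(\xi)\ge0$ as $t\to0$. If $n>p$, then $f'(u)\in L^1(\Om)$ by
\eqref{dom2}. The same bound lets us take $M=\infty$ in this argument.
This completes the proof of (b) and (c).

\smallskip
\emph{Step 5. Proof of} (a).
Let $B\subset\Om$ be a ball. For all large $k$, the concentric ball
with half its radius contains a ball as in (vi). Let $X_k'$ be the set
of points of $X_k$ in this last ball. Then $B_{12\sigma_k}(x)\subset B$
for $x\in X_k'$ and $k$ large. By (iv) and \eqref{persist},
\begin{equation}\label{high}
u\ge T_k-\ve^4\theta_k\ge T_k/2\qquad\text{in }B_{\sigma_k/2}(x).
\end{equation}
Hence $u\notin L^\infty(B)$. If $n=p$, the assertion on $\nabla u$
follows from Morrey's embedding.

Assume $n>p$. By (v), $|Z^k|\le|B_{\sigma_k}|$. So \eqref{Ok} shows
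that $u\le T_k-3\ve^4\theta_k$ on a subset of
$B_{12\sigma_k}(x)\setminus B_{6\sigma_k}(x)$ of measure at least
$|B_{\sigma_k}|$. Combine this with \eqref{high} and
$\ve^4\theta_k\ge2$. The Poincar\'e and H\"older inequalities give
$$
\int_{B_{12\sigma_k}(x)}|\nabla u|^{p+1/k}\,dy
\ge c_{n,p}\,\sigma_k^{\,n-p-1/k}.
$$
These balls are disjoint. Summing over $x\in X_k'$ and using (vi), we
find, for every $q>p$ and all large $k$,
$$
\int_B\big(1+|\nabla u|^q\big)dx\ge\int_B|\nabla u|^{p+1/k}dx
\ge c_{n,p}\,k .
$$
Therefore $|\nabla u|\notin L^q(B)$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
Suppose that such a sequence $w_j$ exists. By \eqref{cms}, after
rescaling, $\nabla w_j$ is bounded in $L^{q_*}$ of the concentric ball
with half the radius. Then $\nabla u$ belongs to $L^{q_*}$ of that
ball, which contradicts Theorem~\ref{thm1}(a).
\end{proof}

\end{document}
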